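\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\p{\partial}

\begin{document}
\title[Non-uniqueness in inverse scattering]{Non-uniqueness in inverse scattering on manifolds with asymptotically cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the scattering matrix at all energies does not determine a manifold with asymptotically cylindrical ends. For the Dirichlet Laplacian we construct, in every dimension $n\ge4$, non-isometric real-analytic manifolds with one end and the same scattering matrix. The metrics can be exponentially close to a product, and for $n\ge 6$ the fundamental groups can differ. We also construct a manifold which is not a cylinder but reflects no wave in any mode at any energy. Under the Neumann condition, or without boundary, we prove that every such reflectionless manifold is a cylinder.
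\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the question whether a waveguide can be identified by sending waves into it from infinity, when its geometry near infinity is not known in advance. Let $(\Omega,G)$ be a connected Riemannian manifold of dimension $n$ of the form
\begin{equation}\label{ends}
\Omega=\mathcal K\cup\Omega_1\cup\dots\cup\Omega_N,\qquad \Omega_j=(1,\infty)\times M_j .
\end{equation}
Here $\mathcal K$ is relatively compact and the cross-sections $(M_j,h_j)$ are compact and connected. With $y$ the coordinate on $(1,\infty)$, we assume that for some $\epsilon_0>0$
\begin{equation}\label{sr}
\p^\alpha\big(G-dy^2-h_j\big)=O(y^{-1-\epsilon_0})\quad\text{on }\Omega_j,\quad\forall\alpha .
\end{equation}
Either $\p\Omega=\emptyset$, or all $M_j$ have a boundary and $H=-\Delta_G$ is given the Dirichlet or the Neumann condition. Let $\widehat S(\lambda)=(\widehat S_{ij}(\lambda))$ be the scattering matrix of $H$, whose definition is recalled in \S2.1. The phrase \emph{at all energies} means for all $\lambda$ other than the thresholds and eigenvalues of the operators involved.

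In this setting Isozaki, Kurylev and Lassas \cite{IKL} proved that two manifolds with the same $\widehat S_{11}(\lambda)$ at all energies are isometric, provided that both metrics are \emph{exactly} $dy^2+h_1$ on $\Omega_1$. They give the details for the Neumann condition and state the theorem in all three cases. The product structure enters when the scattering amplitude is continued to closed channels, and it was left open whether it can be dispensed with. Our main result is that it cannot, even if the whole scattering matrix is known.

\begin{theorem}\label{A}
Let $n\ge4$ and impose the Dirichlet condition. There exist non-isometric $n$-dimensional real-analytic manifolds $(\Omega^\pm,G^\pm)$ satisfying \eqref{ends} and \eqref{sr}, with one end and the same cross-section $(M,h)$, such that
\[
\widehat S^+(\lambda)=\widehat S^-(\lambda)\quad\text{at all energies}.
\]
We can require either of the following.

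\noindent{\rm(a)} For large $y$, $G^\pm-dy^2-h$ is $O(e^{-y})$ and is a convergent power series in $e^{-y}$.

\noindent{\rm(b)} $G^\pm-dy^2-h=O(y^{-2})$, and the Laplacians have no eigenvalues.

\noindent If $n\ge6$, we can require in addition that $\pi_1(\Omega^+)\not\cong\pi_1(\Omega^-)$. If $n\ge7$, there are arbitrarily large finite families of type {\rm(b)} with the same scattering matrix and pairwise non-isomorphic fundamental groups.
\end{theorem}

The metrics in (a) are exact $b$-metrics in the sense of Melrose \cite{Me}. By (b), the phenomenon is not caused by missing bound state data, as it is for Bargmann's phase equivalent potentials \cite{Ba}. The next theorem shows that uniqueness fails even when one of the two manifolds is exactly cylindrical.

\begin{theorem}\label{B}
Impose the Dirichlet condition.

\noindent{\rm(1)} For $n\ge5$ there is a manifold with two ends, on which $G-dy^2-h=O(e^{-2y})$ with all derivatives, which is not isometric to a cylinder and has $\widehat S_{11}(\lambda)=\widehat S_{22}(\lambda)=0$ at all energies.

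\noindent{\rm(2)} For $n\ge7$ there are two manifolds satisfying \eqref{ends} and \eqref{sr}, with one end, the same scattering matrix at all energies and non-isomorphic fundamental groups, such that the end of one of them is exactly cylindrical.
\end{theorem}

For $n=5$ the manifold in (1) is $\R_y\times[\frac12,1]_z\times S^2\times S^1_\chi$ with the metric
\begin{equation}\label{invisible}
dy^2+dz^2+\frac{\sin^2z\,\cosh^2y}{\cosh^2y-\sin^2z}\,g_{S^2}+\frac{\cos^2z}{\sin^6z}\,d\chi^2 .
\end{equation}
Seen from either end, it cannot be told from a straight cylinder. The boundary condition is essential for this.

\begin{theorem}\label{C}
Let $\Omega$ satisfy \eqref{ends} and \eqref{sr}, and suppose that $\p\Omega=\emptyset$ or that the Neumann condition is imposed. If $\widehat S_{11}(\lambda)=0$ at all energies, then $\Omega$ is isometric to $\R\times M_1$.
\end{theorem}

Without boundary, uniqueness fails as soon as an unobserved end is allowed to violate \eqref{sr}.

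\begin{theorem}\label{D}
There are two non-isometric complete real-analytic metrics on $\R\times T^2$ which converge exponentially to the same product metric as $y\to+\infty$ and have the same $\widehat S_{11}(\lambda)$ on that end at all energies.
\end{theorem}

We do not settle general uniqueness in the class \eqref{sr} for the Neumann condition or for $\p\Omega=\emptyset$, nor the Dirichlet problem in dimensions $2$ and $3$.

The examples rest on the following idea. There are classical families of one-dimensional potentials, connected by ladder operators \cite{IH,KM}, in which different potentials have the same reflection coefficient. Since they are quadratic in the quantum numbers, they can be assembled into a second order operator on $\R_+\times M$. This operator differs from the Laplacian of its own principal symbol by a potential, which comes from the volume element. We let the cross-section vary in one more variable $z$ in such a way that this potential vanishes identically (Lemma \ref{conj}). Metrics of the type we use go back to Cheeger \cite{Ch}. For Theorem \ref{C}, high energies show that every hypersurface separating $\Omega_1$ from the other ends has area at least that of $M_1$. Low energies then show that equality holds in a length--area inequality, of the kind familiar from extremal length and from \cite{Gr}.

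A known end is also assumed in the later uniqueness theorems for general warped ends \cite{IL} and for slabs \cite{CDIP}. For asymptotically hyperbolic manifolds, S\'a Barreto \cite{SB} proved that no such assumption is needed. Theorem \ref{A} shows that the cylindrical analogue of his theorem is false. The isoscattering manifolds obtained by Sunada's method or from torus actions \cite{BGP,GP} have the same resonances or scattering phase, but their scattering operators are only conjugate. Equal scattering matrices occur for surfaces with cusps \cite{Ze}, where each end carries a single channel. Invisible perturbations of waveguides have been constructed at prescribed frequencies; see \cite{BCN,Che}, where a low frequency obstruction for sound-hard walls also appears. Ladder operators were used to design reflectionless bent guides, within a one-dimensional effective model, in \cite{CBS}.

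The paper is arranged as follows. In \S2 we construct a class of metrics whose Laplacians separate, and in \S3 we solve the resulting one-dimensional problem. Theorems \ref{A}, \ref{B} and \ref{D} are proved in \S4. The proof of Theorem \ref{C} occupies \S5 and uses only \S2.1.

For a metric $g$, we write $g^{-1}$ for the dual quadratic form on covectors. If $X,Y$ are vector fields, $XY$ denotes both the composition of derivatives and the quadratic form $\xi\mapsto\xi(X)\xi(Y)$. The round metric on the unit sphere is $g_{S^d}$, and $\Z_b=\Z/b\Z$.

\section{Metrics with separable Laplacians}

\subsection{The scattering matrix}
Let $\lambda_{j,p}$ and $\varphi_{j,p}$ be the eigenvalues and orthonormal eigenfunctions of $-\Delta_{h_j}$, and put $k_{j,p}=\sqrt{\lambda-\lambda_{j,p}}$. We write $u\in\mathcal B^*$ if $R^{-1}\int_{y<R}|u|^2dV$ is bounded for large $R$, and $u\simeq v$ if this quantity for $u-v$ tends to $0$. We use the following facts from \cite[\S\S3--4]{IKL}. The set of thresholds $\lambda_{j,p}$ and eigenvalues of $H$ is countable. For $\lambda$ outside this set and any numbers $a_{j,p}$, there is a unique solution $u\in\mathcal B^*$ of $(H-\lambda)u=0$, with the boundary condition, such that
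\begin{equation}\label{asym}
u\simeq\sum_{\lambda_{j,p}<\lambda}k_{j,p}^{-1/2}\big(a_{j,p}e^{-ik_{j,p}y}+b_{j,p}e^{ik_{j,p}y}\big)\varphi_{j,p}\quad\text{on each }\Omega_j
\end{equation}
for some $b_{j,p}$. Moreover $\nabla u\in\mathcal B^*$, and \eqref{asym} may be differentiated once in $y$. The scattering matrix is the unitary map $\widehat S(\lambda):a\mapsto b$. Let $\Psi_{j,p}(\lambda)$ be the solution with $a_{j,p}=(4\pi)^{-1/2}$ and all other $a$'s zero. These functions give an orthonormal eigenfunction expansion, with respect to $d\lambda$, of the absolutely continuous part of $H$.

\subsection{A conjugation formula}
Fix $\kappa\in\{0,1\}$, an integer $d\ge1$ and $c>0$. On $I=[\frac12,1]$ we put
\begin{equation}\label{rho}
\rho(z)=\begin{cases}z&(\kappa=0),\\ \sin z&(\kappa=1),\end{cases}\qquad
\mu(z)=c\,\big(\rho'(z)/\rho(z)\big)^{d/2}.
\end{equation}
Then $\mu$ is strictly decreasing, and
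\begin{equation}\label{rhoeq}
\rho'^2=1-\kappa\rho^2,\qquad \rho''=-\kappa\rho,\qquad \rho\rho'\mu'/\mu=-d/2 .
\end{equation}
If $\kappa=0$, let $w(y)=y^{-2}$ on $J=(0,\infty)$. If $\kappa=1$, let either $w=\sinh^{-2}y$ on $J=(0,\infty)$, or $w=-\cosh^{-2}y$ on $J=\R$. In each case $1+\rho^2w>0$ and
\begin{equation}\label{weq}
w'^2=4w^2(w+\kappa),\qquad w''=6w^2+4\kappa w .
\end{equation}

Let $F$ be a closed connected manifold with a positive density $d\sigma$. Let $\gamma_z$, $z\in I$, be metrics on $F$ with volume element $\mu(z)d\sigma$. Our cross-section is
\[
M=I\times F,\qquad h=dz^2+\gamma_z .
\]
Let $Q_y$, $y\in J$, be quadratic forms on $T^*F$ such that $\gamma_z^{-1}+Q_y$ is positive definite and
\begin{equation}\label{det}
\det(\gamma_z^{-1}+Q_y)=\big(1+\rho(z)^2w(y)\big)^d\det\gamma_z^{-1}.
\end{equation}
We equip $J\times M$ with the metric
\begin{equation}\label{G}
G=dy^2+dz^2+(\gamma_z^{-1}+Q_y)^{-1}.
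\end{equation}
Let $L_y$ be the operator on $F$ associated with the form $\int_FQ_y(du)\,d\sigma$ in $L^2(F,d\sigma)$.

\begin{lemma}\label{conj}
Put $\eta=(1+\rho^2w)^{-d/4}$. Then $dV_G=\eta^2dy\,dV_h$, and
\[
-\Delta_G(\eta^{-1}v)=\eta^{-1}\Big(-\p_y^2-\Delta_h+L_y+\frac{d(d-2)}4\,w(y)\Big)v .
\]
\end{lemma}

\begin{proof}
The formula for $dV_G$ is \eqref{det}. Let $\nabla$, $\operatorname{div}$ and $\Delta_0$ refer to the metric $dy^2+h$. As $\eta$ is constant along $F$, we have $\Delta_Gu=\eta^{-2}\operatorname{div}(\eta^2\nabla u)-L_yu$. Hence
\[
-\Delta_G(\eta^{-1}v)=\eta^{-1}\big(-\Delta_0+L_y+\eta^{-1}\Delta_0\eta\big)v .
\]
On functions of $(y,z)$, $\Delta_0=\p_y^2+\p_z^2+(\mu'/\mu)\p_z$. For $U=1+\rho^2w$, \eqref{rhoeq} and \eqref{weq} give
\begin{align*}
|\nabla U|^2&=4\rho^4w^2(w+\kappa)+4\rho^2(1-\kappa\rho^2)w^2=4\rho^2w^2U,\\
\Delta_0U&=\rho^2(6w^2+4\kappa w)+(2-4\kappa\rho^2)w-d\,w=6\rho^2w^2+(2-d)w .
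\end{align*}
Since $\eta=U^{-d/4}$, we obtain
\[
\frac{\Delta_0\eta}{\eta}=\frac d{4U}\Big((d+4)\rho^2w^2-6\rho^2w^2+(d-2)w\Big)=\frac{d(d-2)}4\,w. \qedhere
\]
\end{proof}

In all our applications, $L^2(M)$ has an orthonormal basis of Dirichlet eigenfunctions $\varphi_p$ of $-\Delta_h$, with eigenvalues $\lambda_p$, such that
\begin{equation}\label{Vp}
\Big(L_y+\frac{d(d-2)}4\,w\Big)\varphi_p=V_p(y)\varphi_p .
\end{equation}
Then $u=\eta^{-1}v(y)\varphi_p$ vanishes on $J\times\p M$, and $(-\Delta_G-\lambda)u=0$ is equivalent to
\begin{equation}\label{ode}
-v''+V_pv=k^2v,\qquad k^2=\lambda-\lambda_p .
\end{equation}
Since $\eta\to1$ at infinity, $u$ and $v\varphi_p$ have the same asymptotics. It is here that the boundary condition matters: the Neumann condition for $u$ would become a $y$-dependent Robin condition for $\eta u$.

\subsection{Closing the half-cylinder}
Let $d=1$ and $w=f^{-2}$, where
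\begin{equation}\label{f}
f(y)=\begin{cases}y&(\kappa=0),\\ \sinh y&(\kappa=1),\end{cases}\qquad f'^2=1+\kappa f^2,\quad f''=\kappa f .
\end{equation}
Assume that all data are real-analytic. Let $Z$ be a vector field on $F$ which generates a free action of $S^1=\R/2\pi\Z$ preserving $\gamma_z$ and $Q_y$. Using polar coordinates $(y,\alpha)$ on $\R^2$, we define
\[
\Omega_Z=(\R^2\times M)/S^1,
\]
where the action is generated by $\p_\alpha+Z$. The slice $\alpha=0$ identifies $\{y>0\}\subset\Omega_Z$ with $(0,\infty)\times M$. The manifold $\Omega_Z$ is an $\R^2$-bundle over $I\times(F/S^1)$. Thus it has one end and a smooth boundary, and
\begin{equation}\label{pi1}
\pi_1(\Omega_Z)=\pi_1(F)/\langle\text{class of an orbit of }Z\rangle .
\end{equation}

\begin{lemma}\label{close}
Suppose that $Q_y=f^{-2}Z^2+R_y$, where $R_y$ is even and real-analytic in $y\in\R$. Then $G$ extends to a real-analytic metric on $\Omega_Z$. If $Z\varphi=i\beta\varphi$ with $\varphi\in C^\infty(M)$, and $v(y)$ is $y^{|\beta|+1/2}$ times an even analytic function, then $\eta^{-1}v\varphi$ is smooth on $\Omega_Z$.
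\end{lemma}

\begin{proof}
The form $\p_y^2+f^{-2}\p_\alpha^2$ is dual to the Euclidean or hyperbolic metric on $\R^2$. Hence $\p_y^2+f^{-2}\p_\alpha^2+h^{-1}+R_y$ is an invariant analytic form on $T^*(\R^2\times M)$, and it descends to an analytic form on $T^*\Omega_Z$. The projection maps $\p_\alpha$ to $-Z$, so this form equals $G^{-1}$ for $y>0$. The density $f\,dy\,d\alpha\,dV_h$ descends to a smooth positive density $f\,dy\,dV_h$ on $\Omega_Z$, and
\[
dV_G=(f^2+\rho^2)^{-1/2}f\,dy\,dV_h .
\]
So the extended form is non-degenerate at $y=0$, and it is positive by continuity. Finally, $\eta^{-1}=f^{-1/2}(f^2+\rho^2)^{1/4}$. The lift of $\eta^{-1}v\varphi$ to $\R^2\times M$ is therefore $y^{|\beta|}e^{-i\beta\alpha}\varphi$ times a smooth function of $(y^2,z)$.
\end{proof}

\section{One-dimensional scattering}
For $m,B\in\Z$ and $f$ as in \eqref{f}, consider on $(0,\infty)$ the potential
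\begin{equation}\label{VmB}
V_{m,B}=\frac{m^2+B^2-\frac14+2mBf'}{f^2}.
\end{equation}
Put $\beta=m+B$. Then $V_{m,B}-(\beta^2-\frac14)y^{-2}$ is even and analytic. By the method of Frobenius, the solutions of $-v''+V_{m,B}v=k^2v$ which are $O(y^{1/2})$ at $y=0$ form a one-dimensional space. It is spanned by $y^{|\beta|+1/2}$ times an even analytic function. We call these solutions \emph{regular}. For $k>0$ a regular solution can be taken real, and $V_{m,B}$ is integrable at infinity. Hence there is a regular solution with
\[
v=e^{-iky}+s_{m,B}(k)e^{iky}+o(1)\qquad(y\to\infty),
\]
and this expansion can be differentiated.

\begin{lemma}\label{ladder}
For $j=m+\frac12$ we have
\begin{equation}\label{rec}
s_{m+1,B}(k)=\frac{\kappa j-ik}{\kappa j+ik}\,s_{m,B}(k).
\end{equation}
Consequently, $s_{m,B}=s_{-m,B}$ for all $m,B\in\Z$.
\end{lemma}

\begin{proof}
We use the factorization method \cite{IH}. For $W=(jf'+B)/f$, \eqref{f} gives $W'=-(j+Bf')/f^2$ and
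\[
W^2+W'=\kappa j^2+V_{m,B},\qquad W^2-W'=\kappa j^2+V_{m+1,B}.
\]
Since $-(\p_y\pm W)(\p_y\mp W)=-\p_y^2+W^2\pm W'$, the map $v\mapsto v'-Wv$ takes solutions for $V_{m,B}$ to solutions for $V_{m+1,B}$ with the same $k$. Near $y=0$ we have $W=(\beta+\frac12)/y+O(y)$. If $v=y^{|\beta|+1/2}(1+O(y^2))$, then
\[
v'-Wv=(|\beta|-\beta)\,y^{|\beta|-1/2}+O(y^{|\beta|+3/2}).
\]
This is $O(y^{1/2})$ both for $\beta\ge0$ and for $\beta\le-1$. So regular solutions go to regular solutions. As $y\to\infty$ we have $W\to\kappa j$, and the coefficient of $e^{\pm iky}$ is multiplied by $\pm ik-\kappa j$. This proves \eqref{rec}.

For $m>0$, the passage from $-m$ to $m$ uses $j=\pm\frac12,\dots,\pm(m-\frac12)$. The factors for $j$ and $-j$ are reciprocal, so their total product is $1$.
\end{proof}

\section{Manifolds with the same scattering matrix}

\subsection{Proof of Theorem \ref{A}}
We take $d=1$ and $w=f^{-2}$. The choice $\kappa=1$ will give (a), and $\kappa=0$ will give (b).

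\subsubsection{Construction of the pair}
Let $F$ be a closed connected analytic manifold of dimension $n-2$ with a metric $\gamma$ and commuting Killing fields $X,Y$, satisfying the following condition.

\smallskip\noindent
(C) $X$ and $Y$ are orthonormal at every point, their flows are $2\pi$-periodic, and each of $X+Y$ and $X-Y$ generates a free action of $\R/2\pi\Z$.
\smallskip

We choose $F$ below. Let $d\sigma=dV_\gamma$, and let $\ell_1(z)>\ell_2(z)>0$ be such that $\ell_1^2,\ell_2^2$ are the roots of $t^2-(\rho^2+\kappa\mu^2)t+\mu^2$. If the constant $c$ in \eqref{rho} is small, these roots are positive, simple and analytic in $z$, and $\ell_1$ is $C^1$-close to $\rho$. We have
\begin{equation}\label{ell}
\ell_1\ell_2=\mu,\qquad \ell_1^2+\ell_2^2-\kappa\ell_1^2\ell_2^2=\rho^2 .
\end{equation}
In particular, $\ell_1$ is strictly increasing and $\ell_2$ is strictly decreasing. Let $\gamma_z$ be obtained from $\gamma$ by giving $X$ and $Y$ the lengths $\ell_1(z)$ and $\ell_2(z)$, leaving their orthogonal complement unchanged. Its volume element is $\mu\,d\sigma$. Put
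\[
Q_y^\pm=\frac{X^2+Y^2\pm2f'XY}{f^2}=\frac{(X\pm Y)^2}{f^2}\pm\frac{2\kappa}{1+f'}\,XY .
\]
Using $w^2f'^2=w^2+\kappa w$ and \eqref{ell}, we find
\[
\frac{\det(\gamma_z^{-1}+Q_y^\pm)}{\det\gamma_z^{-1}}=(1+\ell_1^2w)(1+\ell_2^2w)-\ell_1^2\ell_2^2w^2f'^2=1+\rho^2w .
\]
So \eqref{det} holds. The $2\times2$ block belonging to $X,Y$ has positive diagonal entries and positive determinant, so $\gamma_z^{-1}+Q^\pm_y$ is positive definite. By Lemma \ref{close}, formula \eqref{G} defines analytic metrics $G^\pm$ on
\[
\Omega^\pm=\Omega_{X\pm Y}.
\]
Both have the cross-section $(M,h)$. The decay stated in (a) and (b), also for all derivatives, is read off from $Q^\pm_y$.

\subsubsection{The scattering matrices}
The fields $X,Y$ are Killing for $h$ and tangent to $\p M$. Hence we can choose the Dirichlet eigenbasis so that $X\varphi_p=im\varphi_p$ and $Y\varphi_p=iB\varphi_p$. The numbers $m,B$ depend on $p$ and are integers by (C). Since $L_y^\pm=-f^{-2}(X^2+Y^2\pm2f'XY)$, \eqref{Vp} holds with $V_p=V_{\pm m,B}$.

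If $v$ is a regular solution for $V_{\pm m,B}$, then $\eta^{-1}v\varphi_p$ is a smooth solution on all of $\Omega^\pm$ by Lemma \ref{close}. Comparing with \eqref{asym}, we get
\[
\widehat S^\pm(\lambda)\varphi_p=s_{\pm m,B}\big(\sqrt{\lambda-\lambda_p}\,\big)\varphi_p\qquad(\lambda_p<\lambda).
\]
By Lemma \ref{ladder}, $\widehat S^+(\lambda)=\widehat S^-(\lambda)$.

Let $\kappa=0$, and let $u\in L^2$ be an eigenfunction. It is smooth, so $v(y)=(\eta u,\varphi_p)_{L^2(M)}$ is $O(y^{1/2})$. Moreover $v$ is a square integrable solution of \eqref{ode} with $V_p=(\beta^2-\frac14)y^{-2}$ and $k^2\in\R$. The regular solutions are multiples of $\sqrt yJ_{|\beta|}(ky)$, $y^{|\beta|+1/2}$ or $\sqrt yI_{|\beta|}(|k|y)$, and none of these is in $L^2$. Hence $u=0$.

\subsubsection{The case $n\ge6$}
Take $F=S^3\times S^1\times T^{n-6}$. Let $E_1$ generate the Hopf action on $S^3$ and $E_2$ the rotation of $S^1$, both with period $2\pi$. Together they generate a free action of a $2$-torus. Put
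\[
X=E_1+2E_2,\qquad Y=-E_1-E_2,
\]
and modify the product metric on the span of $E_1,E_2$ so that $X,Y$ become orthonormal. The fields $X+Y=E_2$ and $X-Y=2E_1+3E_2$ are primitive, so (C) holds. By \eqref{pi1},
\[
\pi_1(\Omega^+)=\Z^{n-6},\qquad \pi_1(\Omega^-)=\Z_3\times\Z^{n-6}.
\]

\subsubsection{The case $n=4,5$}
Take the flat torus $F=\R^{n-2}/\Lambda$, where
\begin{equation}\label{lattice}
\Lambda=2\pi\Big(\Z^{n-2}+\Z\,\frac{e_1+2e_2}5\Big),
\end{equation}
and let $X=e_1$, $Y=e_2$. The vectors $2\pi(e_1\pm e_2)$ are primitive in $\Lambda$, so (C) holds. Note that $2\pi(e_1-2e_2)/5\notin\Lambda$.

Suppose that $\Phi:\Omega^+\to\Omega^-$ is an isometry. It maps the end to the end, and so induces an automorphism $T$ of $\pi_1(M)=\Lambda$. The boundary components $\{z=z_0\}$, $z_0=\frac12,1$, have linear volume growth with the distinct rates $\mu(z_0)\operatorname{vol}(F)$. Hence $\Phi$ preserves each of them. For $a\in\Lambda$, the infimum of the lengths of the loops of class $a$ in $\{z=z_0,\ y>R\}$ tends to $\gamma_{z_0}(a,a)^{1/2}$ as $R\to\infty$. Thus $T$ preserves both forms $\gamma_{1/2}$ and $\gamma_1$.

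By the monotonicity of $\ell_1$ and $\ell_2$, the eigenvalues of $\gamma_{1/2}^{-1}\gamma_1$ are simple. Therefore $T$ is diagonal with entries $\pm1$. By \eqref{pi1}, $T$ maps $e_1+e_2$ to $\pm(e_1-e_2)$. It follows that $T(e_1+2e_2)=\pm(e_1-2e_2)$, which contradicts $T\Lambda=\Lambda$.

\subsubsection{Large families}
Let $n\ge7$, $\kappa=0$ and $F=S^3\times S^1\times T^{n-6}$. Let $\nu$ be a product of $r$ distinct primes congruent to $1$ modulo $4$. Then $\nu=a^2+b^2$ for $2^{r-1}$ coprime pairs of positive integers with $a$ odd and $b$ even.

Starting from the product metric, define $\gamma_z$ by giving $E_1,E_2$ the length $z/\sqrt\nu$ and rescaling one circle of $T^{n-6}$ so that the volume element is $\mu\,d\sigma$. Each $Z=aE_1+bE_2$ generates a free circle action and has length $z$. Hence $Q_y=y^{-2}Z^2$ satisfies \eqref{det}, and Lemma \ref{close} gives a metric on $\Omega_Z$. The cross-section does not depend on $(a,b)$.

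Choose the eigenbasis so that $E_q\varphi_p=im_q\varphi_p$ for $q=1,2$. Then $V_p=V_{\beta,0}$ with $\beta=am_1+bm_2$. By \eqref{rec}, $s_{\beta,0}=(-1)^\beta s_{0,0}=(-1)^{m_1}s_{0,0}$, which is independent of $(a,b)$. There are no eigenvalues, as in \S4.1.2. The groups $\pi_1(\Omega_Z)=\Z_b\times\Z^{n-6}$ are pairwise non-isomorphic. \qed

\subsection{Proof of Theorem \ref{B}}
Take $c=1$, $F=S^d\times S^1_\chi\times T^{n-d-3}$, and
\[
\gamma_z=\rho^2g_{S^d}+\mu^2\rho^{-2d}d\chi^2+g_T,\qquad Q_y=w\,g_{S^d}^{-1},
\]
where $g_T$ is a fixed flat metric. The volume element is $\mu\,d\sigma$, \eqref{det} holds, and $L_y=-w\Delta_{S^d}$. Choose each $\varphi_p$ to be a spherical harmonic of some degree $l$ in the variable on $S^d$. Then
\[
V_p=\Big(l+\frac d2-1\Big)\Big(l+\frac d2\Big)w .
\]

(1) Take $d=2$, $\kappa=1$ and $w=-\cosh^{-2}y$. This gives the metric \eqref{invisible}, multiplied by a flat torus, on $\R\times M$. Here $V_p=-l(l+1)\cosh^{-2}y$ is one of the classical reflectionless potentials \cite{KM}. Indeed, $W=j\tanh y$ satisfies $W^2\pm W'=j^2-j(j\mp1)\cosh^{-2}y$. As in Lemma \ref{ladder},
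\[
v_\pm=(\p_y-l\tanh y)\cdots(\p_y-\tanh y)\,e^{\pm iky}
\]
solves \eqref{ode}. At both ends it is asymptotic to a non-zero multiple of $e^{\pm iky}$. Hence $\widehat S_{11}=\widehat S_{22}=0$.

For $l\ge1$, the function $\eta^{-1}(\cosh y)^{-l}\varphi_p$ is a square integrable eigenfunction, with eigenvalue $\lambda_p-l^2$. A cylinder has no such eigenfunction, so $\Omega$ is not isometric to a cylinder.

(2) Take $d=4$, $\kappa=0$ and $w=y^{-2}$. We regard $y$ as the radius in $\R^5$. Then
\[
G^{-1}=\sum_{i=1}^5\p_{x_i}^2+z^{-2}\sum_{i<j}(x_i\p_{x_j}-x_j\p_{x_i})^2+\p_z^2+z^{12}\p_\chi^2+g_T^{-1}.
\]
So $G$ is an analytic metric on $\Omega^{(2)}=\R^5\times I\times T^{n-6}$, and it satisfies \eqref{sr} with $\epsilon_0=1$. Here $V_p=(l+1)(l+2)y^{-2}$, and $v=\sqrt yJ_{l+3/2}(ky)$ solves \eqref{ode}. The function
\[
\eta^{-1}v\varphi_p=(y^2+z^2)\,y^{-3/2}J_{l+3/2}(ky)\,\varphi_p
\]
is smooth on $\Omega^{(2)}$. It is asymptotic to a multiple of $(e^{-iky}+(-1)^le^{iky})\varphi_p$.

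Let $\Omega^{(1)}$ be the quotient of the cylinder $(\R\times M,dy^2+h)$ by the free involution which reverses $y$ and acts antipodally on $S^4$. Its end is exactly cylindrical, and $(e^{-iky}+(-1)^le^{iky})\varphi_p$ is a solution on it. Thus both manifolds have $\widehat S(\lambda)\varphi_p=(-1)^l\varphi_p$. Their fundamental groups are $\Z_2\times\Z^{n-6}$ and $\Z^{n-6}$. \qed

\subsection{Proof of Theorem \ref{D}}
Let $\Lambda\subset\R^2$ be the lattice \eqref{lattice} with $n=4$. On $\R\times(\R^2/\Lambda)$ put
\[
G^\pm=dy^2+d\theta_1^2+(d\theta_2\mp e^{-y}d\theta_1)^2 .
\]
These metrics are complete, and $\Delta_{G^\pm}=\p_y^2+(\p_{\theta_1}\pm e^{-y}\p_{\theta_2})^2+\p_{\theta_2}^2$. The modes are $e^{i(m\theta_1+B\theta_2)}$, with $(m,B)$ in a sublattice of $\Z^2$. On such a mode we obtain \eqref{ode} with $\lambda_p=m^2+B^2$ and the Morse potential $\widetilde V_{\pm m}$, where $\widetilde V_m=B^2e^{-2y}+2mBe^{-y}$.

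The matrix $\widehat S_{11}$ is defined by the solutions which are square integrable (if $B\ne0$) or outgoing (if $B=0$) at $y=-\infty$. For $B=0$ the two equations coincide. For $B\neq0$ these solutions and their derivatives decay faster than any exponential at $-\infty$. The function $W=j+Be^{-y}$ satisfies $W^2\pm W'=j^2+\widetilde V_{j\mp1/2}$, and $\p_y-W$ preserves this decay. So the proof of Lemma \ref{ladder} applies with $\kappa=1$, and the reflection coefficients of $\widetilde V_m$ and $\widetilde V_{-m}$ are equal.

Both metrics have scalar curvature $-\frac12e^{-2y}$, so an isometry between them would preserve $y$. It would induce an automorphism of $\Lambda$ carrying the form $\theta_1^2+(\theta_2-t\theta_1)^2$ to $\theta_1^2+(\theta_2+t\theta_1)^2$ for every $t>0$. Comparing powers of $t$, this automorphism is $\pm\operatorname{diag}(1,-1)$. But these maps do not preserve $\Lambda$. \qed

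\section{Reflectionless manifolds with the Neumann condition}
In this section we work under the assumptions of Theorem \ref{C}. We may suppose that $\epsilon_0<1$. Unitarity of $\widehat S(\lambda)$ implies $N\ge2$. Put $A_j=\operatorname{vol}(M_j)$ and $A'=A_2+\dots+A_N$. Harmonic functions are understood to satisfy the Neumann condition. By \eqref{sr}, local elliptic estimates hold uniformly on $\Omega$.

\subsection{A harmonic coordinate}
Put $s_1=1$, and $s_j=-A_1/A'$ for $j\ge2$.

\begin{lemma}\label{harm}
There is a harmonic function $\phi$ such that on each $\Omega_j$, the function $\phi-s_jy$ converges to a constant together with all its derivatives as $y\to\infty$, and
\begin{equation}\label{decay}
\int_{\Omega_j\cap\{y>R\}}|\nabla(\phi-s_jy)|^2dV=O(R^{-1-2\epsilon_0}).
\end{equation}
\end{lemma}

\begin{proof}
Write $dV=D_j\,dy\,dV_{h_j}$ on $\Omega_j$. Choose a function $\phi_0$ and a vector field $P$ tangent to $\p\Omega$, equal to $s_jy$ and $s_jD_j^{-1}\p_y$ for large $y$ on $\Omega_j$. Then $E=P-\nabla\phi_0=O(y^{-1-\epsilon_0})$. The function $\operatorname{div}P$ has compact support, and its integral is $\sum s_jA_j=0$. For smooth compactly supported $v$, not necessarily zero on $\p\Omega$, Poincar\'e's inequality gives
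\[
\Big|\int\nabla\phi_0\cdot\nabla v\Big|=\Big|\int E\cdot\nabla v+\int v\operatorname{div}P\Big|\le C\|\nabla v\|_{L^2}.
\]
By Riesz' theorem there is $u$ with $\nabla u\in L^2$ such that $\phi=\phi_0+u$ is harmonic.

If $v$ has compact support far out in $\Omega_j$, then $\int\nabla u\cdot\nabla v=\int E\cdot\nabla v$. By Hardy's inequality, this extends to all $v$ supported there with $\nabla v\in L^2$. Take $v=\min(1,(y-R)_+)(u-\bar u)$, where $\bar u$ is the mean of $u$ over the slab $R<y<R+1$. Let $e(R)$ be the left-hand side of \eqref{decay}. Poincar\'e's inequality on the slab yields
\[
e(R+1)\le C\big(e(R)-e(R+1)\big)+CR^{-1-2\epsilon_0},
\]
and \eqref{decay} follows by iteration. Applying the Schwarz inequality on dyadic intervals, we get $\nabla u\in L^1$. So the means $\bar u$ converge as $R\to\infty$, and elliptic estimates on the slabs give the remaining assertion.
\end{proof}

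\subsection{Low energies}
\begin{lemma}\label{low}
We have $A'=A_1$. The function $q=|\nabla\phi|^2-1$ is integrable, and $\int_\Omega q\,dV=0$.
\end{lemma}

\begin{proof}
For $\lambda=\tau^2$ with small $\tau>0$, only the constant modes propagate. Since $\widehat S_{11}=0$, there is a solution $\Psi_\tau$ with $\Psi_\tau\simeq e^{-i\tau y}$ on $\Omega_1$ and $\Psi_\tau\simeq t_j(\tau)e^{i\tau y}$ on $\Omega_j$, $j\ge2$. By unitarity,
\begin{equation}\label{unit}
\sum_{j\ge2}A_j|t_j|^2=A_1 .
\end{equation}

We first take a limit as $\tau\to0$. Suppose that $\|u\|_{L^2}=1$ and that $u$ has spectral support in $[0,\delta^2]$, $\delta<1$. Then $\|\nabla u\|\le\delta$, and $\|H^ku\|\le\delta^2$ for $k\ge1$. On each end,
\[
\|u(y,\cdot)\|^2_{L^2(M_j)}\le C\|u\|\,\|\nabla u\|\le C\delta .
\]
Poincar\'e's inequality on a compact part and elliptic estimates now give $\sup|u|^2\le C\delta$. So the kernel of the spectral projection onto $[0,\delta^2]$ is at most $C\delta$ on the diagonal. By the eigenfunction expansion,
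\[
\int_0^\delta|\Psi_\tau(x)|^2d\tau\le C\delta\qquad(x\in\Omega).
\]
Let $\omega$ be a positive continuous function equal to $y^{-1-\epsilon_0}$ on the ends. As $\omega\in L^1$, there is a sequence $\tau\to0$ along which $\Psi_\tau$ is bounded in $L^2(\omega\,dV)$. Along a subsequence it converges weakly in this space to a harmonic function $\Psi_0$. Caccioppoli's inequality gives
\[
\int_{y<R}|\nabla\Psi_0|^2\le CR^{-2}\int_{y<2R}|\Psi_0|^2\le CR^{\epsilon_0-1},
\]
so $\Psi_0$ is constant.

Write $\Psi_\tau\simeq a_je^{-i\tau y}+b_je^{i\tau y}$ on $\Omega_j$. Suppose that $v$ satisfies the boundary condition, that $(H-\tau^2)v\in L^2(\omega^{-1}dV)$, and that $v=a_j'e^{-i\tau y}+b'_je^{i\tau y}+o(1)$ in $C^1$ on $\Omega_j$. Green's formula, averaged over the position of the cut, gives
\begin{equation}\label{green}
\int_\Omega\Psi_\tau\,(H-\tau^2)v\,dV=2i\tau\sum_jA_j(a_j'b_j-a_jb_j').
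\end{equation}

Put $\phi_j=\phi/s_j$ and $q_j=|\nabla\phi_j|^2-1$. By \eqref{decay}, $q_j\in L^2(\Omega_j,\omega^{-1}dV)$. Let $\chi_j$ be a cutoff which is supported far out in $\Omega_j$, is a function of $\phi$ there, and equals $1$ near infinity. For $v=\chi_j\tau^{-1}\sin(\tau\phi_j)$ we have
\[
(H-\tau^2)v=\tau\chi_jq_j\sin(\tau\phi_j)-[\Delta_G,\chi_j]\,\tau^{-1}\sin(\tau\phi_j).
\]
As $\tau\to0$, this converges in $L^2(\omega^{-1}dV)$ to $-\Delta_G(\chi_j\phi_j)$, whose integral is $-A_j$. The right-hand side of \eqref{green} is $-A_j(a_j+b_j)+O(\tau)$. Hence $a_j+b_j\to\Psi_0$. For $j=1$ this gives $\Psi_0=1$, and then $t_j\to1$ for $j\ge2$. By \eqref{unit}, $A'=A_1$.

Thus $s_j=-1$ for $j\ge2$, and $q\in L^2(\omega^{-1}dV)\subset L^1$. Finally, take $v=e^{-i\tau\phi}$, for which $(H-\tau^2)v=\tau^2qv$. We have $b_1=b_1'=0$, and $a_j=a_j'=0$ for $j\ge2$. So \eqref{green} gives $\int qe^{-i\tau\phi}\Psi_\tau\,dV=0$, and we let $\tau\to0$.
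\end{proof}

\subsection{High energies}
Fix a non-zero function $0\le g\in C_0^\infty((0,\infty))$. With $v_{n-1}$ the volume of the unit ball of $\R^{n-1}$, put
\[
c_g=\int_{\R^n}g(|\xi|^2)(\xi_1)_+\,d\xi=\frac{v_{n-1}}2\int_0^\infty g(t)\,t^{(n-1)/2}dt .
\]

\begin{lemma}\label{high}
There is a measurable function $0\le\Theta\le1$ on $T^*\Omega$ with the following properties. The measure $\Theta g(|\xi|^2)dx\,d\xi$ is invariant under the geodesic flow in the interior of $\Omega$. If $\chi$ is smooth, equals $1$ near infinity in $\Omega_1$ and $0$ near infinity in the other ends, then
\begin{equation}\label{flux}
-\int_{T^*\Omega}\Theta\,g(|\xi|^2)\,\xi(\nabla\chi)\,dx\,d\xi=c_gA_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $\hbar>0$ define
\[
\Pi_\hbar=\int g(\hbar^2\lambda)\sum_{\lambda_{1,p}<\lambda}\big(\,\cdot\,,\Psi_{1,p}(\lambda)\big)\Psi_{1,p}(\lambda)\,d\lambda .
\]
Then $0\le\Pi_\hbar\le g(\hbar^2H)$, and $\Pi_\hbar$ commutes with $H$. Let $a\in C_0^\infty(T^*\Omega)$ be supported over the interior, and let $\operatorname{Op}_\hbar(a)$ be a semiclassical quantization whose kernel has compact support there. The local Weyl law states that
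\[
(2\pi\hbar)^n\operatorname{Tr}\big(\operatorname{Op}_\hbar(a)g(\hbar^2H)\big)\to\int a\,g(|\xi|^2)\,dx\,d\xi .
\]
We apply the usual construction of defect measures (see \cite[Chapters 5 and 14]{Zw}) to the positive operators $\Pi_\hbar$ and $g(\hbar^2H)-\Pi_\hbar$. Along a sequence $\hbar\to0$ it gives
\[
(2\pi\hbar)^n\operatorname{Tr}\big(\operatorname{Op}_\hbar(a)\Pi_\hbar\big)\to\int a\,\Theta\,g(|\xi|^2)\,dx\,d\xi,\qquad0\le\Theta\le1 .
\]
The limit measure is invariant, because $\operatorname{Tr}([H,\operatorname{Op}_\hbar(a)]\Pi_\hbar)=0$.

The current $\operatorname{Im}(\overline\Psi_{1,p}\nabla\Psi_{1,p})$ is divergence free and tangent to $\p\Omega$. Since $\widehat S_{11}=0$, \eqref{asym} shows that the integral of its product with $\nabla\chi$ is $-1/4\pi$. Consider the vector field
\[
j_\hbar=(2\pi\hbar)^n\int g(\hbar^2\lambda)\sum_{\lambda_{1,p}<\lambda}\operatorname{Im}\big(\overline\Psi_{1,p}\,\hbar\nabla\Psi_{1,p}\big)\,d\lambda .
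\]
By Weyl's law on $M_1$, the number $\mathcal N(\lambda)$ of open channels in $\Omega_1$ is asymptotic to $(2\pi)^{1-n}v_{n-1}A_1\lambda^{(n-1)/2}$. Therefore
\[
-\int_\Omega j_\hbar\cdot\nabla\chi\,dV=\frac{(2\pi\hbar)^n\hbar}{4\pi}\int g(\hbar^2\lambda)\mathcal N(\lambda)\,d\lambda\to c_gA_1 .
\]
On the other hand, $\Pi_\hbar$ is localized at frequencies $O(\hbar^{-1})$. So $j_\hbar$ converges to $\int\Theta g(|\xi|^2)\xi\,d\xi$ in the sense of distributions in the interior. Rescaled elliptic estimates, which are valid up to the boundary, give $|u|+\hbar|\nabla u|\le C\hbar^{-n/2}\|u\|_{L^2}$ for $u$ with spectral support in $[0,C\hbar^{-2}]$. Hence $j_\hbar$ is uniformly bounded, and no mass is lost at $\p\Omega$. This proves \eqref{flux}.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
The left-hand side of \eqref{flux} is at most $c_g\int|\nabla\chi|\,dV$. Hence
\begin{equation}\label{cut}
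\int_\Omega|\nabla\chi|\,dV\ge A_1 .
\end{equation}
If equality holds, then $\Theta$ is the characteristic function of $\{\xi(\nabla\chi)<0\}$ almost everywhere on the set where $g(|\xi|^2)\nabla\chi\ne0$.

Take $\chi=\zeta(\phi)$, where $\zeta$ increases from $0$ to $1$ and $\zeta'\in C_0^\infty(\R)$. Since $\phi$ is harmonic with flux $A_1$ through $\Omega_1$, we have $\int\zeta'(\phi)|\nabla\phi|^2dV=A_1$. By \eqref{cut} and homogeneity,
\[
\int b(\phi)\big(|\nabla\phi|-|\nabla\phi|^2\big)dV\ge0\qquad\text{for all }0\le b\in C_0^\infty(\R).
\]
The function in parentheses is bounded by $C|q|$, so we may let $b$ increase to $1$. Together with Lemma \ref{low}, this gives
\[
\int\big(1-|\nabla\phi|\big)^2dV=-\int q\,dV-2\int\big(|\nabla\phi|-|\nabla\phi|^2\big)dV\le0 .
\]
Thus $|\nabla\phi|=1$, and equality holds in \eqref{cut} for every $\chi=\zeta(\phi)$.

It follows that $\Theta$ is the characteristic function of $\{\xi(\nabla\phi)<0\}$ almost everywhere on $\{g(|\xi|^2)>0\}$. By invariance, no geodesic crosses the hypersurface $\{\xi(\nabla\phi)=0\}$ of $T^*\Omega$ transversally. This means that $\nabla^2\phi(\xi,\xi)=0$ for $\xi\perp\nabla\phi$. Also $\nabla^2\phi(\nabla\phi,\cdot)=0$, because $|\nabla\phi|=1$. Hence $\nabla\phi$ is a parallel unit vector field. It is tangent to $\p\Omega$, so its flow identifies $\Omega$ isometrically with $\R\times\phi^{-1}(0)$. The level sets $\phi^{-1}(t)$ are isometric to each other, and by Lemma \ref{harm} they converge smoothly to $(M_1,h_1)$ as $t\to\infty$. Therefore $\phi^{-1}(0)$ is isometric to $M_1$. \qed

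\end{document}
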